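# Lock-in of spin density waves in the unrestricted Hartree-Fock theory of the Hubbard chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** The unrestricted Hartree-Fock ground state of the one-dimensional Hubbard model is determined rigorously at every rational filling $n\neq1$, for repulsion below a threshold $U_0(n)>0$. Nothing is assumed about the spin directions, the charge density or the size of the unit cell. The ground state is an insulating *collinear* spin density wave of wave number $\pi n$, unique up to translations and spin rotations. At quarter filling it is the double spin density wave $\uparrow\uparrow\downarrow\downarrow$, as Samson conjectured. At all other fillings except three-quarter filling it lies strictly below every uniform phase. Each of these states remains the ground state on an interval of chemical potentials, so each filling has its own tongue in the phase diagram. The proof bounds the electronic energy below by a classical Hamiltonian of finite range, and shows that the lock-in coefficient never vanishes.

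## 1. Introduction

The Hubbard chain is the simplest setting in which to ask how itinerant electrons choose a magnetic structure. With the transfer integral as the unit of energy, its Hamiltonian is

$$\hat H=-\sum_{x,\sigma}\left(c^\dagger_{x\sigma}c_{x+1,\sigma}+c^\dagger_{x+1,\sigma}c_{x\sigma}\right)+U\sum_x n_{x\uparrow}n_{x\downarrow},\qquad U>0. \tag{1}$$

The Bethe Ansatz gives its ground state (Lieb and Wu 1968). Finding the best Slater determinant is a different problem, since the Hartree-Fock (HF) energy is a non-convex function of a field with four components on every site.

Samson (1996a) calculated the HF phase diagram among *uniform* states, in which all sites are equivalent up to a spin rotation. It contains a ferromagnet, a spiral spin density wave (SSDW) and, near quarter filling, a double spin density wave (DSDW). He conjectured that the collinear DSDW is the unrestricted ground state at quarter filling, and that the wave number is a staircase function of the chemical potential. A sequel (Samson 1996b) suggested that at small $U$ there is a tongue for every rational filling. Suzumura and Tanemura (1995) had found that the DSDW is the best collinear wave of period four. The underlying $2k_{\rm F}$ instability goes back to Overhauser (1960). Lee *et al* (1974) estimated commensurability energies, and Machida and Fujita (1984) solved the collinear problem with linearized dispersion.

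Rigorous results on the global minimum concern other regimes. Bach *et al* (1994) proved that it is antiferromagnetic at half filling and ferromagnetic below half filling at $U=\infty$. Bach *et al* (2006) extended the second result to large finite $U$ among collinear states. Langmann and Lenells (2025) give a test that detects where translation-invariant solutions fail. The modulated states that replace them are usually studied numerically (see Langmann and Lenells 2026).

Similar questions arise for Peierls chains. Kennedy and Lieb (1987) proved dimerization at half filling. Brazovskii *et al* (1982) solved certain integrable chains at every filling. These have no lock-in, although perturbations produce it (Dzyaloshinskii and Krichever 1982). For the weakly coupled Holstein chain at rational filling, Benfatto *et al* (1998) constructed density waves that are local minima among fields of the same period.

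Here we find the global HF minimum for (1), over all periods and all non-collinear textures, at every rational filling $n\ne1$ and sufficiently small $U$. This proves the DSDW conjecture at weak coupling and establishes the conjectured tongues. Section 2 constructs the candidate state and a lower bound on the energy that is exact for it. Section 3 states the theorem and minimizes the bound. Section 4 compares the result with the uniform phase diagram and describes what remains open.

## 2. Method

### 2.1. The Hartree-Fock approximation

Fix $n=2p/q$, with $0<p<q$ coprime and $q\ge3$. Let $r\geq 2$ be the denominator of $n$ in lowest terms, so that $r=q/2$ for even $q$ and $r=q$ for odd $q$. The hopping operator $T$ has dispersion $\varepsilon(k)=-2\cos k$. Put

$$k_{\rm F}=\pi p/q,\qquad Q=2k_{\rm F}=\pi n,\qquad E_{\rm F}=\varepsilon(k_{\rm F})\neq0,\qquad \kappa=q/(2\sin k_{\rm F}).$$

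Positive constants $c,C$ may depend on $n$ but not on $U$, and $o(1)$ refers to $U\to0$.

A *state* is a one-electron density matrix $0\le\gamma\le1$ on $\ell^2(\mathbb Z;\mathbb C^2)$ with an arbitrary period $L$, which we may take to be a multiple of $q$. Slater determinants correspond to projections. We write $\tau$ for the trace per site and $\langle\cdot\rangle$ for a spatial average. Let $n_x={\rm tr}\,\gamma_{xx}$ and ${\bf m}_x={\rm tr}\,\boldsymbol\sigma\gamma_{xx}$, so that $|{\bf m}_x|\le1$. At chemical potential $\mu+Un/2$ the HF grand potential per site is

$$\Omega(\gamma)=\tau(T\gamma)+\tfrac14U\langle n_x^2-|{\bf m}_x|^2\rangle-(\mu+\tfrac12Un)\langle n_x\rangle .$$

Set ${\bf b}_x=-U{\bf m}_x/2$, let $w_x$ be any periodic field of zero mean, and let $H=T+w+{\bf b}\cdot\boldsymbol\sigma$. Completing a square gives

$$\Omega(\gamma)+\tfrac14Un^2\ \ge\ \tau[(H-\mu)\gamma]+\frac{\langle|{\bf b}|^2-w^2\rangle}{U}\ \ge\ \tau(H-\mu)_-+\frac{\langle|{\bf b}|^2-w^2\rangle}{U}, \tag{2}$$

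where $(E)_-=\min(E,0)$. Both steps are equalities for a self-consistent state of filling $n$, with $w_x=U(n_x-n)/2$ and $\mu$ in its gap.

### 2.2. Band structures

Consider a scalar potential $V_x=\sum_{k=1}^q v_ke^{ikQx}$ of period $q$ and mean $v_q$. Let $D(z;V)$ be $(-1)^p$ times the trace of the transfer matrix of $T+V$ over one period. We use standard Floquet theory (Teschl 2000, chapter 7). The spectrum is $\Sigma=D^{-1}[-2,2]$, the function $R=D\sqrt{1-4/D^2}$ is analytic off $\Sigma$, and for one spin component

$$\tau\log(z-T-V)=q^{-1}\log(D+R)+{\rm const}. \tag{3}$$

A subscript $0$ on $D$ and $R$ refers to $V=0$, and $\delta=D-D_0$. We have $D_0(\varepsilon(k))=2(-1)^p\cos qk$, and hence

$$D_0(z)=2-\kappa^2(z-E_{\rm F})^2+\dots,\qquad R_0=\sqrt{z^2-4}\;Y(z),\qquad Y'(E_{\rm F})=-2\kappa^2/q .$$

The polynomial $Y$ has simple zeros at $E_j=\varepsilon(\pi j/q)$, $0<j<q$. For small $V$ the $j$th gap lies near $E_j$, and $E_p=E_{\rm F}$.

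Up to a fixed sign, $D-2$ is the characteristic polynomial of the Bloch matrix at wave number $k_{\rm F}$. In the basis $e^{i(k_{\rm F}+mQ)x}$, $0\le m<q$, the operator $T-E_{\rm F}$ is diagonal with entries

$$\omega_m=4\sin(mk_{\rm F})\sin((m+1)k_{\rm F}).$$

These vanish only for $m=0$ and $m=q-1$. Eliminating the other states leaves a $2\times2$ Schur complement $V_{\rm eff}$, and

$$\delta(E_{\rm F})=-\kappa^2(1+O(V))\det V_{\rm eff}=\kappa^2(v_1v_{q-1}-v_q^2)+O(V^3). \tag{4}$$

The prefactor is fixed by taking $V$ constant.

Now let $V$ be real and of zero mean, with $\max|V_x|$ and $|v_1|$ both comparable to $A=e^{-a/U}$. Then $\delta=O(A^2)$. By (4), $D$ has a local maximum $2+\kappa^2|v_1|^2+O(A^3)$ at a point $E_{\rm c}=E_{\rm F}+O(A^2)$. The $p$th gap $(E_-,E_+)$ is therefore open, with width $2|v_1|(1+o(1))$.

Let $\mathcal C$ be the contour that runs vertically upwards through this gap and returns to the left along $|z|=4$. For small real $\eta$,

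$$R(E_{\rm c}+i\eta)=2\kappa\sqrt{|v_1|^2+\eta^2}\,\big(1+O(A+|\eta|)\big),$$

and $1/R$ is bounded on the rest of the contour. For $\phi$ analytic in a fixed neighbourhood of $\mathcal C$, integration therefore gives

$$\mathcal L[\phi]:=\frac{U}{2\pi i}\oint_{\mathcal C}\frac{\phi(z)}{R(z)}\,dz=\frac{a}{2\pi\kappa}\,\phi(E_{\rm F})+O(U\sup|\phi|). \tag{5}$$

### 2.3. Spin density waves

A single number will decide how the wave sits on the lattice. Write $[\,\cdot\,]_m$ for the coefficient of $\zeta^m$. Define $f(\zeta)=\sum_{m=0}^{q-2}f_m\zeta^m$ and $\Gamma$ by

$$f_0=1,\qquad \omega_mf_m=-[\zeta f(-\zeta)^2f(\zeta)]_m\quad(1\le m\le q-2),\qquad \Gamma=[\zeta f(-\zeta)^2f(\zeta)]_{q-1}. \tag{6}$$

**Lemma 1.** *$\Gamma\ne0$ for all $p$ and $q$. If $q$ is even and $p=1$ or $q-1$, then ${\rm sgn}\,\Gamma=(-1)^{r-1}$.*

The proof combines a positive recursion, of the kind known for the semi-standard map (Greene and Percival 1981), with the standard device of conjugating a root of unity.

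*Proof.* First let $p=1$, so that $\omega_1,\dots,\omega_{q-2}>0$. Write $f(i\zeta)=f_+-if_-$, with $f_+$ real and even and $f_-$ real and odd. Then

$$-i\zeta f(-i\zeta)^2f(i\zeta)=\zeta(f_--if_+)(f_+^2+f_-^2).$$

The recursion becomes $\omega_m[f_++f_-]_m=[\zeta(f_++f_-)(f_+^2+f_-^2)]_m$. By induction the right side is positive for every $1\le m\le q-1$. At $m=q-1$ it equals $|\Gamma|$, and the displayed identity gives the stated sign.

For general $p$, $\Gamma$ is one fixed rational function of $e^{ik_{\rm F}}$ with rational coefficients. If $p$ is odd, $e^{ik_{\rm F}}$ is a primitive $2q$th root of unity. Then $\Gamma$ is a Galois conjugate of its value at $p=1$ and cannot vanish. If $p$ is even, $q-p$ is odd. Replacing $p$ by $q-p$ reverses every $\omega_m$ and so multiplies $\Gamma$ by $(-1)^q$. ∎

We place a node of the wave at $x_0\in\{0,\frac12\}$ and put $s=(-1)^{r+2x_0}$. For even $q$, choose $x_0$ so that $s={\rm sgn}\,\Gamma$. For odd $q$, choose $x_0=0$, so that $s=-1$.

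**Lemma 2.** *For small $U$ there is a self-consistent collinear state $\gamma_*$ of period $q$, with $p$ filled bands for each spin. Its potentials $V^{\uparrow,\downarrow}=w\pm b$ satisfy*

$$V^\downarrow_x=V^\uparrow_{2x_0-x},\qquad V^\uparrow_x=2A\,[\sin Q(x-x_0)+o(1)],\qquad A=\exp\left(-\frac{4\pi\sin k_{\rm F}+o(1)}{U}\right). \tag{7}$$

*Proof.* Let $a_0=4\pi\sin k_{\rm F}$, and let $\Pi$ project onto the harmonics $\pm Q$. By (3), the density of the lowest $p$ bands satisfies $U\rho_x=-\mathcal L[\partial D/\partial V_x]$. Subtract the average over $x$. The argument of $\mathcal L$ is then $O(A)$, and (4) and (5) give

$$U(\rho_x-p/q)=-(a/a_0)(\Pi V)_x+O(UA).$$

We must solve $V_{2x_0-x}=U(\rho_x-p/q)$. Write $V=e^{-a/U}(\phi+\phi')$, where $\phi_x=2\sin Q(x-x_0)$ and $\phi'$ is orthogonal to $\phi$ and to the constants. After division by $A$, the equation converges uniformly near $(a,\phi')=(a_0,0)$ to

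$$\big(\mathcal R+(a/a_0)\Pi\big)(\phi+\phi')=0,$$

where $\mathcal R$ is reflection about $x_0$.

The point $(a_0,0)$ is a non-degenerate zero of the left side. Indeed the derivative in $a$ is $\phi/a_0$, while $\mathcal R+\Pi$ equals $2$ on $\cos Q(x-x_0)$ and equals $\mathcal R$ on the other harmonics. By Brouwer degree, the original equation has a solution tending to $(a_0,0)$. ∎

From now on $D$, $R$, $\Sigma$ and $\mathcal L$ belong to this solution unless another potential is specified. They are the same for both spins, because reflection preserves $D$. The coefficient $a/2\pi\kappa$ in (5) tends to $q/\kappa^2$.

### 2.4. Energy bound

We now bound the energy of the Fermi sea below by the trace of a polynomial. This extends the idea of the tangent bound of Kennedy and Lieb (1987). It is also related to the spectral variational problem of Brazovskii *et al* (1982) and to the sum rules of Killip and Simon (2003).

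The input is positivity of the Lyapunov exponent (Thouless 1972):

$$\tau\log|H-E|\ge0\qquad\hbox{for all periodic }({\bf b},w)\hbox{ and all real }E. \tag{8}$$

To see this, note that the determinant of $H-E$ on one period, with Bloch factor $\zeta$, is a Laurent polynomial with leading term $\pm\zeta^2$. Jensen's formula gives (8). Equality holds for the Hamiltonian of $\gamma_*$ when $E\in\Sigma$, since all the roots then lie on $|\zeta|=1$.

Put $y=z-E_{\rm F}$, $\Lambda(z)=Y(z)/(Y'(E_{\rm F})y)$ and $\beta=\Lambda'(E_{\rm F})$, and define

$$B(z)=\Lambda(z)^2\left[2(1-2\beta y+4\beta^2y^2)(1-y^2/36)^N+\lambda y\right]. \tag{9}$$

The integer $N$ will be large but fixed before $U\to0$. The parameter $\lambda$ lies in a fixed interval about $0$, so short that the square bracket is positive on $[-3,3]$. Thus $B(E_{\rm F})=2$, $B'(E_{\rm F})=\lambda$, and $B$ has double zeros at the other $E_j$.

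**Lemma 3.** *For small $U$ there are a number $\mu(\lambda)\in(E_-,E_+)$, a positive measure $\nu$ on $\Sigma$ and a polynomial $F$ of bounded degree such that*

$$U(E-\mu)_-\ \ge\ F(E)+\int\log|E-E'|\,d\nu(E')\qquad(|E|\le3), \tag{10}$$

*with equality on $\Sigma$. Both $F'$ and $\mu$ are affine in $\lambda$, and $|d\mu/d\lambda|\ge cA^2/U$. As $U\to0$, $-F'$ tends to the polynomial part at infinity of $\sqrt{z^2-4}\,B(z)$, uniformly in $\lambda$.*

*Proof.* Let

$$\chi(z)=h(z)+\mathcal L\big[(\,\cdot-z)^{-1}\big],\qquad h=\frac BY-\frac{q}{\kappa^2(E_{\rm F}-z)}+h_1 .$$

The poles of the first two terms of $h$ cancel, so $h$ is a polynomial. Choose $h_1$, of degree at most $q-3$, so that the $|R|$-weighted mean of $\chi$ vanishes on each gap $j\ne p$. For a closed gap we require $\chi$ to vanish at that point. These $q-2$ linear conditions tend to interpolation conditions at the $E_j$. They therefore determine $h_1$, and $h_1=o(1)$ by (5).

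Away from $E_{\rm F}$, $\chi$ and its derivative tend to those of $B/Y$. Thus $\chi$ has exactly one simple zero near each $E_j$, $j\ne p$, and no other zero in $[-3,3]$ away from $E_{\rm F}$. The mean condition places that zero in the $j$th gap, strictly inside if the gap is open.

Next let $E$ be near $E_{\rm F}$ and to the right of $\mathcal C$. Collapse the contour onto the upper part of band $p$, down to a fixed interior point $E_{\rm b}$. This gives

$$\chi(E)=-\frac U\pi\int_{E_{\rm b}}^{E_-}\frac{dE'}{|R(E')|\,(E-E')}+O(1).$$

The modulus of the first term decreases with $E$, and at $E=E_{\rm F}+\eta$ it is $q/(\kappa^2\eta)+O(1)$. For a small fixed $\eta$ it follows that $\chi<0$ on the whole interval from $\mathcal C$ to $E_{\rm F}+\eta$. Using band $p+1$ shows likewise that $\chi>0$ from $E_{\rm F}-\eta$ to $\mathcal C$.

Let $\mathcal C$ cross the axis at $\mu$. Since $\chi$ jumps by $U/R$ across $\mathcal C$, the integral $\int_{E_-}^{E_+}R\chi\,dE$ is affine in $\mu$ with slope $U$. Since $R>0$ in this gap, the integral is negative for $\mu=E_-$ and positive for $\mu=E_+$. Choose $\mu$ to make it zero. Then

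$$U\frac{d\mu}{d\lambda}=-\int_{E_-}^{E_+}R\,\partial_\lambda h\,dE .$$

The right side has modulus comparable to $A^2$, because $\partial_\lambda h(E_{\rm F})\to1/Y'(E_{\rm F})$.

Put $\Psi=R\chi$ outside $\mathcal C$ and $\Psi=R\chi-U$ inside. This function is analytic off $\Sigma$, bounded near $\Sigma$ and of polynomial growth. Cauchy's formula gives

$$\Psi(z)=-F'(z)-\int\frac{d\nu(E')}{z-E'},\qquad d\nu=\pi^{-1}\chi(E)\,{\rm Im}\,R(E+i0)\,dE,$$

for a polynomial $F'$. Its limit is as stated, since $\Psi\to\sqrt{z^2-4}\,B$ on $|z|=5$. The density of $\nu$ has no zero inside a band and tends there to $\pi^{-1}\sqrt{4-E^2}\,B>0$. Hence $\nu\ge0$.

The left side of (10) minus the right side has derivative ${\rm Re}\,[R(E+i0)\chi(E)]$. This vanishes on the bands and integrates to zero across every gap, so the constant in $F$ can be chosen to give equality on $\Sigma$. Since $\nu>0$ and $R$ has square-root zeros, the derivative is positive just above an upper band edge and negative just below a lower one. It changes sign once in each open gap, and nowhere beyond the outermost edges in $[-3,3]$. The difference is therefore non-negative. ∎

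For small fields, (2), (8) and (10) give

$$U[\Omega(\gamma)-\Omega(\gamma_*)]\ge\mathcal H({\bf b},w)-\mathcal H_*,\qquad \mathcal H=\langle|{\bf b}|^2-w^2\rangle+\tau[F(H)-F(T)], \tag{11}$$

where $\mathcal H_*$ is the value at the fields of $\gamma_*$.

The functional $\mathcal H$ is a classical polynomial Hamiltonian whose range does not grow as $U\to0$. It is invariant under translations, reflections and $O(3)$ acting on ${\bf b}$; the inversion ${\bf b}\to-{\bf b}$ is time reversal. The fields of $\gamma_*$ are a stationary point of $\mathcal H$ among fields of period $q$ with $\langle w\rangle=0$. Indeed, up to a constant, $\mathcal H/U$ touches the last expression in (2) from below there, and that expression is stationary by self-consistency.

## 3. Phase diagram

### 3.1. Ground states

Call the translates and spin rotations of $\gamma_*$ its *images*. Let $d_x(\gamma)$ be the minimum of $\sum_{x'=x}^{x+q}|{\bf m}_{x'}-{\bf m}'_{x'}|^2$ over the magnetizations ${\bf m}'$ of all images.

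**Theorem.** *For every rational $n\in(0,2)$ with $n\ne1$ there is $U_0(n)>0$ with the following property. If $0<U<U_0(n)$, there are an interval of values of $\mu$, of length at least $cA^{r+1}$, and a constant $c_U>0$ such that, for $\mu$ in this interval,*

$$\Omega(\gamma)\ \ge\ \Omega(\gamma_*)+c_U\langle d_x(\gamma)\rangle \tag{12}$$

*for every state $\gamma$, whatever its period and filling. The only minimizers of $\Omega$ are the images of the collinear wave (7). In particular, they are the only HF ground states at filling $n$.*

The rest of this section proves the theorem. Sections 3.2 and 3.3 treat fields of period $q$, and section 3.4 treats arbitrary periods.

### 3.2. Energies

Let $\mathcal H_0$ be the limit of $\mathcal H$ as $U\to0$ and $\lambda\to0$. With $V=w+{\bf b}\cdot\boldsymbol\sigma$, Cauchy's formula and an integration by parts give, as $U\to0$,

$$\tau[F(H)-F(T)]\to\frac1{2\pi i}\oint_{|z|=5}\sqrt{z^2-4}\,B(z)\;\tau\log\left[1-(z-T)^{-1}V\right]dz. \tag{13}$$

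The term of order $m$ in $V$ involves the loop integrals

$$J(z)=\int_{-\pi}^{\pi}\frac{dk}{2\pi}\prod_{i=1}^m\frac1{z-\varepsilon(k+\xi_i)} .$$

*Quadratic terms.* For $m=2$ and $\xi_1-\xi_2=\xi$, residues give $\sqrt{z^2-4}\,J=z/(z^2-\varepsilon(\xi/2)^2)$. The quadratic part of $\mathcal H$ therefore multiplies $|{\bf b}(\xi)|^2$ by $\alpha(\xi)$ and $|w(\xi)|^2$ by $\alpha(\xi)-2$, where

$$\alpha(\xi)\to1-\tfrac12\left[B(\varepsilon(\xi/2))+B(-\varepsilon(\xi/2))\right]. \tag{14}$$

Let $\alpha_0$ be this limit at $\lambda=0$. For large $N$,

$$\alpha_0(Q)=0,\qquad \alpha_0(\xi)\ge c\,(\cos\xi-\cos Q)^2. \tag{15}$$

To check this, take $E=\pm\varepsilon(\xi/2)$ with $EE_{\rm F}\ge0$, and put $y=E-E_{\rm F}$. From (9) and $\Lambda(-E_{\rm F})=0$,

$$B(E)\le2e^{-(N/36-C)y^2},\qquad B(-E)\le Cy^2(1-E_{\rm F}^2/36)^N,$$

with $C$ independent of $N$. Hence $\alpha_0\ge cy^2$, and $E^2-E_{\rm F}^2=2(\cos\xi-\cos Q)$.

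*Reduction to the amplitude.* Write a field of period $q$ as

$${\bf b}_x=\psi e^{iQx}+\bar\psi e^{-iQx}+{\bf u}_x,\qquad\psi\in\mathbb C^3,\qquad\Pi{\bf u}=0,$$

and let $w$ have period $q$ and zero mean. By (14) and (15), the Hessian of $\mathcal H_0$ in $({\bf u},w)$ is invertible at the origin, and its inverse is bounded as $N\to\infty$.

For $U$ and $\lambda$ small, and $\psi$ in a fixed neighbourhood of $0$, the implicit function theorem gives a unique small stationary point $(\hat{\bf u}(\psi),\hat w(\psi))$ in these variables. It is analytic in $\psi$, $\bar\psi$ and the coefficients of $F$. The function $\hat{\bf u}=O(\psi^3)$ is odd and $\hat w=O(\psi^2)$ is even.

Let $W(\psi)$ be the corresponding value of $\mathcal H$, and $W_0(\psi)$ the same function for $\mathcal H_0$. The state $\gamma_*$ gives a critical point $\psi_*=-iAe^{-iQx_0}{\bf e}$ of $W$, where ${\bf e}$ is a real unit vector. Define

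$$I=|\psi|^2,\qquad Z=\psi\cdot\psi,\qquad K=I^2-|Z|^2,\qquad P=I^r-s\,{\rm Re}\,Z^r .$$

Both $K$ and $P$ are non-negative, and both vanish at $\psi_*$. The first measures non-collinearity. For collinear waves the second measures displacement relative to the lattice.

*Collinear fields.* Put $M=-B''(E_{\rm F})/2=N/18+{\rm const}$ at $\lambda=0$. As $N\to\infty$, the values $B(E_{\rm F})$ and $B'(E_{\rm F})$ stay fixed, while $B$ and each of its derivatives tend to zero at $\pm2$ and at the other $E_j$.

For collinear potentials $V^\sigma$ of period $q$, insert (3) in (13) and use

$$\log\frac{D+R}{D_0+R_0}=\frac{\delta}{R_0}-\frac{D_0\delta^2}{2R_0^3}+O(\delta^3).$$

Taking residues gives

$$\mathcal H_0=-\langle V^\uparrow V^\downarrow\rangle+\sum_\sigma\left[-\frac{\delta_\sigma(E_{\rm F})}{\kappa^2}+\frac{M\,\delta_\sigma(E_{\rm F})^2}{8\kappa^4}+\mathcal T(\delta_\sigma)+O(\delta_\sigma^3)\right]. \tag{16}$$

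Here $\mathcal T$ is a quadratic form in the coefficients of the polynomial $\delta_\sigma$, bounded as $N\to\infty$.

*Quartic terms.* We claim that the quartic part of $W_0$ is

$$\tfrac14M(I^2+K)+\hbox{terms bounded as }N\to\infty. \tag{17}$$

Put $z=-(\varrho+1/\varrho)$ and evaluate $J$ by residues in $e^{ik}$. The result is rational in $\varrho$. It is odd under $\varrho\to1/\varrho$, since all the residues sum to zero. Hence $\sqrt{z^2-4}\,J$ is rational in $z$. When all the $\xi_i$ are multiples of $Q$, poles inside and outside the unit circle can meet only if $\varrho^{2q}=1$. The poles in $z$ therefore lie at $\pm2$ and the $E_j$.

Consequently, up to fourth order, only a triple pole at $E_{\rm F}$ can give an unbounded coefficient in (13). By Hölder's inequality, $J(E_{\rm F}+i\eta)=O(\eta^{1-l})$ if at most $l\geq2$ factors are singular at the same $k$. A triple pole thus needs four factors at $\pm k_{\rm F}$, so the momentum transfers alternate between $Q$ and $-Q$.

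With $\Delta=\psi\cdot\boldsymbol\sigma$, these loops carry the factor ${\rm tr}(\Delta\Delta^\dagger)^2=2(I^2+K)$. The constant follows from the collinear case (16), where $\delta_\sigma(E_{\rm F})=\kappa^2I+\dots$. Eliminating $w$ involves only quadratic and cubic terms, which are bounded. This proves (17).

### 3.3. Lock-in

**Lemma 4.** *Fix $N$ large. For $U$ and $\lambda$ small, and $\psi$ in a fixed neighbourhood of $0$,*

$$W(\psi)-W(\psi_*)\ge c\,\mathcal V(\psi),\qquad \mathcal V=(I-A^2)^2+K+P. \tag{18}$$

*Proof.* The function $W$ is invariant under $O(3)$, $\psi\to e^{iQ}\psi$ and $\psi\to\bar\psi$. The $O(3)$-invariant polynomials are generated by $I$, $Z$ and $\bar Z$. Since $e^{2iQ}$ has order $r$, the fully invariant ones are generated by $I$, $K$ and $P$, which are algebraically independent.

A smooth invariant of a compact linear group is a smooth function of the generating polynomials (Schwarz 1975). We apply this with the coefficients of $F$ as additional variables, and regard $W$ as a smooth function of $I,K,P$ and these coefficients. By (17), $\partial_I^2W_0$ and $\partial_KW_0$ are positive at the origin for large $N$. We now show the same for $\partial_PW_0$.

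Take $\psi$ along a fixed axis, treat it as a scalar, and continue analytically to $\bar\psi=0$. Then $I=K=0$ and $P=-s\psi^{2r}/2$, so we need the coefficient of $\psi^{2r}$ in $W_0$.

By translation invariance, each $v^\sigma_k$ is a series in $\psi^k,\psi^{k+q},\dots$. Give $v_k^\sigma$ weight $k$. Every monomial in $\delta_\sigma$ has weight divisible by $q$. By (4) and (16), the part of $\mathcal H_0$ of weight $q$ is

$$-\sum_{k=1}^{q-1}v_k^\uparrow v_{q-k}^\downarrow-v_1^\uparrow S^\uparrow-v_1^\downarrow S^\downarrow, \tag{19}$$

where the backscattering amplitude is

$$S=\sum_{0=m_0<m_1<\dots<m_l=q-1}\ \prod_{i=1}^lv_{m_i-m_{i-1}}\prod_{i=1}^{l-1}\left(-\frac1{\omega_{m_i}}\right).$$

Now let $v_k^\sigma$ denote the leading coefficients, so that $v_1^\uparrow=1$ and, by parity, $v_k^\downarrow=(-1)^kv_k^\uparrow$. Put $v(\zeta)=\sum_kv_k^\uparrow\zeta^k$. Define $f$ by $f_0=1$ and $\omega_mf_m=-[vf]_m$ for $1\le m\le q-2$. Then $S^\uparrow=[vf]_{q-1}$. Splitting a path at a marked step and using $\omega_m=\omega_{q-1-m}$ gives

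$$\partial S^\uparrow/\partial v_k^\uparrow=[f^2]_{q-1-k}.$$

Stationarity of (19) in $v_{q-k}^\uparrow$ reads $v_k^\downarrow=-[f^2]_{k-1}$ for $2\le k\le q-2$. Thus $v=\zeta f(-\zeta)^2$ through order $q-2$, and $f$ is the polynomial in (6).

Write $v_{q-1}^\uparrow=(-1)^q[f^2]_{q-2}+\eta$. Then $S^\uparrow=\Gamma+\eta$, and the derivatives of (19) with respect to $v_1^\uparrow$ and $v_1^\downarrow$ are

$$X^\uparrow=-v_{q-1}^\downarrow-S^\uparrow-[f^2]_{q-2}=-\Gamma+\big((-1)^q-1\big)\eta,\qquad X^\downarrow=(-1)^{q-1}X^\uparrow .$$

*Even $q$.* The other variables are stationary, so

$$dW_0/d\psi=(X^\uparrow-X^\downarrow)\psi^{q-1}+\dots=-2\Gamma\psi^{q-1}+\dots.$$

Since $q=2r$ and $s={\rm sgn}\,\Gamma$, we obtain $\partial_PW_0=4|\Gamma|/q$.

*Odd $q$.* Stationarity in the first harmonic of $w$ requires $X^\uparrow+X^\downarrow=0$. Hence $\eta=-\Gamma/2$ and $\delta_{\uparrow,\downarrow}(E_{\rm F})=\pm\frac12\kappa^2\Gamma\psi^q+\dots$.

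Consider the field made of the leading terms $v_k^\sigma\psi^k$ with $k<q$. It does not depend on $N$. At this field the gradient of (16) in $({\bf u},w)$ is $O(\psi^q)$. Its $\psi^q$ coefficient is bounded in $N$, because $\delta(E_{\rm F})$ has no linear term. Passing to the exact stationary point therefore changes the coefficient of $\psi^{2q}$ by a bounded amount. By (16) that coefficient is $M\Gamma^2/16+O(1)$. Since $s=-1$, we obtain $\partial_PW_0=M\Gamma^2/8+O(1)$.

In both cases Lemma 1 gives $\partial_PW_0>0$ for large $N$. Fix such an $N$. The three derivatives remain bounded below in a fixed neighbourhood of the origin for small $U$ and $\lambda$. Hence $W(I,K,P)\ge W(I,0,0)+c(K+P)$. The function $W(I,0,0)$ is uniformly convex and is stationary at $I=A^2$, which proves (18). ∎

We need a geometric form of this bound. Let $\mathcal M=\{Ae^{i\varphi}{\bf e}\}$ be the manifold of collinear waves of amplitude $A$. Write $\psi=e^{i\varphi}({\bf a}+i{\bf a}')$ with real orthogonal vectors and $|{\bf a}|\ge|{\bf a}'|$. A nearest point of $\mathcal M$ is $\hat\psi=Ae^{i\varphi}{\bf a}/|{\bf a}|$, and

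$$\mathcal V(\psi)\ge c\left[(A^2+I)\,|\psi-\hat\psi|^2+P(\hat\psi)\right]. \tag{20}$$

This follows from

$$|\psi-\hat\psi|^2\le2(\sqrt I-A)^2+3|{\bf a}'|^2,\qquad K\ge2I|{\bf a}'|^2,\qquad P(\psi)\ge(|Z|/A^2)^rP(\hat\psi).$$

When $I<A^2/4$ or $|Z|<A^2/8$, one uses in addition $\mathcal V\ge cA^4$ and $P(\hat\psi)\le2A^4$.

### 3.4. Modulated and phase-separated states

Let $\gamma$ be arbitrary, so that $|{\bf b}_x|\le U/2$. Divide the chain into cells of $q$ sites. In cell $j$ write

$${\bf b}_x=\psi_je^{iQx}+\bar\psi_je^{-iQx}+\hat{\bf u}_x(\psi_j)+({\bf u}_j)_x,\qquad\Pi{\bf u}_j=0,$$

and choose $w=\hat w(\psi_j)$ there. Put $\nabla\psi_j=\psi_{j+1}-\psi_j$ and $\mathcal G=\langle|{\bf u}_j|^2+|\nabla\psi_j|^2\rangle$.

*Gradient expansion.* The functional $\mathcal H$ is now the cell average of an even analytic function of the variables $(\psi_{j+k},{\bf u}_{j+k})$, with $|k|$ bounded. Subtract from this function its quadratic part at $U=\lambda=0$, and call the remainder $\mathcal N$.

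By (15), the subtracted part averages to at least

$$c\,\langle|\tilde{\bf b}_{x+1}+\tilde{\bf b}_{x-1}-2\cos Q\,\tilde{\bf b}_x|^2\rangle,\qquad\tilde{\bf b}={\bf b}-\hat{\bf u}.$$

On two adjacent cells these differences all vanish only for a pure wave of wave number $Q$. By finite dimensionality, the average is at least $c\,\mathcal G$.

If $\lambda=o(1)$, the second derivatives of $\mathcal N$ are $o(1)$ for fields of size $O(U)$. Expand $\mathcal N$ about the configuration in which every cell equals $(\psi_j,0)$. The constant term is $W(\psi_j)$. In the linear terms we may shift the cell index, at a cost $o(1)\mathcal G$. The terms linear in ${\bf u}$ then cancel, by the definition of $\hat{\bf u}$. Thus

$$\mathcal H\ge\langle W(\psi_j)\rangle+\langle\mathcal A(\psi_j)\nabla\psi_j\rangle+c\,\mathcal G. \tag{21}$$

Here $\mathcal A(\psi)=\sum_kk\,\partial_{\psi_k}\mathcal N$, evaluated on the constant configuration, is a real, odd, $O(3)$-invariant one-form. It could favour a lattice of domain walls, and it must be compared with the very small lock-in energy $P$.

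*Choice of chemical potential.* An exact form $dG$ whose potential has second derivatives $o(1)$ contributes only $o(1)\mathcal G$ to (21), since $\langle G(\psi_{j+1})-G(\psi_j)\rangle=0$. By $O(3)$ invariance, after dropping the differential of a quadratic form we have

$$\mathcal A=\theta\,{\rm Im}(\bar\psi\cdot d\psi)+O(\psi^3)\,d\psi .$$

To find $\theta$, apply the same expansion to the quadratic part of $\mathcal N$ with ${\bf b}_x=2{\bf e}\cos(Q+\xi)x$. The terms linear in $\xi$ give $2\alpha'(Q)=q\theta$. By (14),

$$\theta=-q^{-1}\lambda\sin k_{\rm F}+o(1),$$

uniformly for $\lambda$ in a fixed interval about $0$.

On $\mathcal M$ the form $\mathcal A$ vanishes along variations of ${\bf e}$, because a rotation by $\pi$ about ${\bf e}$ reverses them. Its restriction is therefore $g(\varphi)\,d\varphi$. The function $g$ has period $\pi$, and $g-\theta A^2$ is $O(A^4)$ together with its derivatives.

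Let $\bar g$ be the mean of $g$. The ratio $\bar g/A^2$ is uniformly Lipschitz in $\lambda$, and by the formula for $\theta$ it vanishes at some $\lambda_*=o(1)$. Hence

$$|\bar g|\le UA^{r+1}\qquad\hbox{whenever}\quad|\lambda-\lambda_*|\le cUA^{r-1}. \tag{22}$$

By Lemma 3, these values of $\lambda$ sweep out an interval of $\mu$ of length at least $cA^{r+1}$. We take $\mu$ in this interval.

*Removal of the one-form.* Let $G_0(\varphi)$ be the periodic primitive, of zero mean, of $g-\bar g\,(1-s\cos2r\varphi)$. Near $\mathcal M$ put

$$G(\psi)=G_0(\varphi)+\mathcal A(\hat\psi)(\psi-\hat\psi),$$

and cut this off smoothly at distance $cA$ from $\mathcal M$.

Set $\eta=A^2+|\bar g|/A^2$. Then $\theta=O(\eta)$, and $\eta=o(A)$ by (22) because $r\ge2$. Scaling $\psi$ by $A$ shows that the second derivatives of $G$ are $O(\eta)$. We may therefore replace $\mathcal A$ by $\mathcal A-dG$ in (21).

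At a point $\hat\psi\in\mathcal M$, the form $\mathcal A-dG$ has no normal component, and its tangential part is $\bar gA^{-2r}P(\hat\psi)\,d\varphi$. By (22) its norm is at most $CU\sqrt{P(\hat\psi)}$. Integrating its derivative along the segment from $\hat\psi$ to $\psi$, and using (20), we find

$$|(\mathcal A-dG)(\psi)|\le CU\sqrt{P(\hat\psi)}+C(\eta+I)|\psi-\hat\psi|\le o(1)\sqrt{\mathcal V(\psi)}.$$

Now (11), (18), (21) and the Cauchy-Schwarz inequality give, for small $U$,

$$U[\Omega(\gamma)-\Omega(\gamma_*)]\ge c\,\big\langle\mathcal V(\psi_j)+|\nabla\psi_j|^2+|{\bf u}_j|^2\big\rangle. \tag{23}$$

*Conclusion.* The zeros of $\mathcal V$ are the points $Ae^{i\varphi}{\bf e}$ with $e^{2ir\varphi}=s$. These are exactly the images of $\psi_*$, because $Q$ and $\pi$ generate the multiples of $\pi/r$. By (20), $\mathcal V$ is at least a positive $U$-dependent multiple of the squared distance to this set. Any $q+1$ consecutive sites lie in two adjacent cells, so (23) implies (12).

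If $\Omega(\gamma)=\Omega(\gamma_*)$, then (23) makes $H$ the Hamiltonian of an image of $\gamma_*$. Equality must also hold in (2). Since $\mu$ lies in a gap, $\gamma$ is then the projection onto the spectrum of $H$ below $\mu$, which is that image. This proves the theorem. ∎

## 4. Discussion

### 4.1. The DSDW and the uniform phases

At quarter filling $p=1$, $q=4$ and $\omega_1=\omega_2=2\sqrt2$. Equation (6) gives

$$f_1=-\frac1{2\sqrt2},\qquad f_2=-\frac18,\qquad\Gamma=3f_2-f_1^2=-\frac12 .$$

Hence $x_0=\frac12$, so $b_{1-x}=-b_x$ and $w_{1-x}=w_x$. Translation by two sites sends $\psi$ to $-\psi$, so also $b_{x+2}=-b_x$ and $w_{x+2}=w_x$. The charge density is therefore exactly uniform, and the moments are exactly $\uparrow\uparrow\downarrow\downarrow$.

*The collinear DSDW is thus the unique unrestricted HF ground state at quarter filling for small $U$*, and likewise at three-quarter filling. Here $A^2=\exp[-(4\sqrt2\pi+o(1))/U]$. The exponent agrees with the one found for the energy gain by Suzumura and Tanemura (1995).

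More generally, Lemma 1 shows that the nodes lie at bond centres for $n=1/r$ and $n=2-1/r$. For $r\ge3$ the moment $|{\bf m}_x|$ in (7) is not constant. By (12), every uniform state, including every SSDW, then lies a finite energy per site above the ground state. The same holds for macroscopic mixtures of uniform states. Among the fillings considered here, the uniform phase diagram therefore gives the correct weak-coupling ground state only at $n=\frac12$ and $n=\frac32$.

### 4.2. Stability and scope

Periodicity of the competing states is no real restriction. Any state can be restricted to a long interval and repeated, at a bounded cost in energy. Thus (12) also controls aperiodic states and finite chains in the thermodynamic limit. Pairing cannot help either, since it adds the non-negative term $U|\langle c_{x\downarrow}c_{x\uparrow}\rangle|^2$ on each site.

In the $(\mu,U)$ plane, each rational filling $n\ne1$ has a tongue that reaches down to $U=0$. On it the filling is constant and the wave number is locked at $\pi n$. Equivalently, the unrestricted HF energy has a kink at $n$. The width of the tongue is at least $cA^{r+1}$. It is at most the gap $2A(1+o(1))$, because outside the gap $\Omega$ can be lowered to first order by adding or removing electrons. The tongues are therefore exponentially narrow. Any finite set of them is present simultaneously for small $U$, so the number of steps in the staircase tends to infinity as $U\to0$.

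The threshold $U_0(n)$ has not been made explicit and is not shown to be uniform in $n$. The theorem therefore does not give a complete devil's staircase at one fixed $U$. Nor does it cover irrational fillings, or the DSDW at intermediate coupling such as $U=4$. Finally, these are statements about HF theory: the exact ground state of the chain is not expected to have this long-range order.
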